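\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slq}{\mathfrak{sl}_4}
\newcommand{\de}{\partial}
\newcommand{\phat}{\hat{\mathfrak{p}}(4)}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hM}{\hat M}
\newcommand{\hW}{\hat W}

\title[Submodules of Verma modules over $E(4,4)$]{Classification of submodules of Verma modules over $E(4,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

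\begin{abstract}
We determine all submodules of all Verma modules over the linearly compact Lie superalgebra $E(4,4)$. These modules are multiplicity free, have length at most five, and are uniserial with exactly three exceptions. We obtain the characters of all their irreducible quotients, and we compute the cohomology of the exceptional de Rham complexes for $E(4,4)$, which solves a problem posed by Cantarini, Caselli and Kac.
\end{abstract}

\maketitle

\section{Introduction}
Let $W(n)$ be the Lie algebra of formal vector fields in $n$ variables. The structure of the $W(n)$-modules induced from irreducible finite-dimensional $\mathfrak{gl}_n$-modules is found in two steps. The first is Rudakov's theorem \cite{R}: the reducible ones are dual to modules of differential forms, and the morphisms between them come from the de Rham differential. The second is the formal Poincar\'e lemma. Together they show that each reducible induced module has length two, and that its irreducible quotient is a cokernel of the dual differential.

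The same two steps make sense for the Verma modules over the five exceptional simple linearly compact Lie superalgebras of \cite{K}. The first step is the classification of singular vectors and of degenerate (that is, reducible) Verma modules. It was carried out for $E(3,6)$ by Kac and Rudakov (see \cite{KR1} and the references there), for $E(3,8)$ in \cite{KR2,CCK38}, for $E(1,6)$ in \cite{BKL}, and for $E(5,10)$ in \cite{CCK510}. The second step is to compute the cohomology of the resulting complexes. This was studied in \cite{KR1,KR2} for $E(3,6)$ and $E(3,8)$, and in \cite{B} for $E(1,6)$.

For $L=E(4,4)$ a list of singular vectors appears in \cite[\S 13]{GLS}, and the complete classification is the main theorem of Cantarini, Caselli and Kac \cite{CCK}. They arrange the degenerate Verma modules into \emph{exceptional de Rham complexes}, and leave the cohomology of these complexes as an open problem.

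In the present paper we strengthen the classification of \cite{CCK} to a classification of \emph{all submodules} of all Verma modules (Theorem \ref{main}). Every Verma module is multiplicity free of length at most $5$. Its submodules form a chain, unless it is one of
\[M_{-2}(2,0,0),\qquad M_2(0,1,0),\qquad M_4(0,1,0).\]
This information is not contained in the list of singular vectors. For instance, the maximal submodule of $M_t(2,0,0)$ is not generated by singular vectors for any $t\neq0$ (Corollary \ref{subsing}). We deduce the characters of all irreducible quotients of Verma modules (Theorem \ref{characters}) and the cohomology of all the exceptional de Rham complexes (Theorem \ref{cohomology}). In particular, the complex containing the morphism $M_{t-4}(1,0,0)\to M_t(1,0,0)$ is exact if and only if $t\notin\{-1,1,3,5\}$.

Section 2 contains the notation and the results that we quote. In Section 3 we realize the modules $W_t(a,0,0)$ over $L_0=\phat$ as spaces of vector-valued polynomials. In this model the morphisms of degree one become Koszul differentials, and their homology is governed by two scalars (Lemma \ref{evlemma}). The homology is computed in Section 4. Submodules, characters and de Rham complexes are treated in Sections 5, 6 and 7.

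The use of a spectral sequence in Section 4 follows \cite{KR1,B}. The argument was also suggested by the analogy with Tate resolutions of sheaves on projective space \cite{BGG,EFS}, although no result about these is needed. From Section 5 on we rely on the classification of singular vectors in \cite{CCK}, part of which was obtained there by computer. Sections 3 and 4 are independent of it, and we make no further use of a computer.

\section{The Lie superalgebra $E(4,4)$ and its Verma modules}
We follow the notation of \cite{CCK}. The even part of $L=E(4,4)$ is $W(4)$, and the odd part consists of the formal one-forms in $x_1,\dots,x_4$. The brackets involving odd elements are
\[[X,\omega]=L_X\omega-\tfrac12\diver(X)\,\omega,\qquad[\omega,\omega']=d\omega\wedge\omega'+\omega\wedge d\omega',\]
where three-forms are regarded as vector fields by means of the volume form. In the principal grading $L=\prod_{j\geq-1}L_j$ we have $L_{-1}=\langle\de_i,d_i\rangle$, with $d_i=dx_i$. Hence
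\[\mathcal U_-:=\mathcal U(L_{-1})=\C[\de]\otimes\Lambda[d],\qquad\C[\de]=\C[\de_1,\dots,\de_4].\]
The subalgebra $L_0=\phat$ is spanned by $\slq$, the grading element $C=\sum x_i\de_i$, and the odd elements $a_{ij}=x_id_j-x_jd_i$ and $b_{ij}=x_id_j+x_jd_i$. One has $[a_{ij},a_{lm}]=2\epsilon_{ijlm}C$.

Let $F(a,b,c)$ be the irreducible $\slq$-module of highest weight $(a,b,c)$, interpreted as $0$ if an entry is negative, and let $V=F(1,0,0)$. As $\slq$-modules,
\[\langle a_{ij}\rangle\cong\Lambda^2V,\qquad\langle b_{ij}\rangle\cong S^2V,\qquad L_j\cong S^{j+1}V\otimes(V\oplus V^*).\]
The $L_0$-modules $L_{\pm1}$ are irreducible, and $L_1$ generates $L_{>0}$.

Modules are $\Z/2\Z$-graded, morphisms may be even or odd, and we disregard parity shifts. Eigenvalues of $C$ are called \emph{charges}. A non-zero weight vector in an $L_0$-module is \emph{singular} if it is killed by all $b_{ij}$ and by the $x_i\de_j$ with $i<j$. In an $L$-module we also require it to be killed by $L_{>0}$.

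The standard $L_0$-module $E_t$ of charge $t\in\C$ \cite[Example 3.3]{CCK} has an even basis $e_1,\dots,e_4$ of $V$ and an odd dual basis $f_1,\dots,f_4$ of $V^*$, with
\begin{equation}\label{standard}
\begin{aligned}
a_{ij}e_k&=2\textstyle\sum_l\epsilon_{lijk}f_l,&a_{ij}f_k&=t(\delta_{ki}e_j-\delta_{kj}e_i),\\
b_{ij}e_k&=0,&b_{ij}f_k&=-\delta_{ki}e_j-\delta_{kj}e_i.
\end{aligned}
\end{equation}
The irreducible finite-dimensional $L_0$-modules were classified by Serganova \cite{S}. As in \cite{CCK} we denote them by $W_t(a,b,c)$, where $t$ is the charge. The module $W_0(0,0,0)=\C$ is trivial, and $W_t(0,0,0)\cong W_t(0,1,0)$ for $t\neq0$. For $a\geq1$ put
\[W_t[a]=W_t(a,0,0),\qquad W_t[-a]=W_{-t}[a]^*.\]
We use the following results of \cite{S}, in the form given in \cite[\S3]{CCK}.
\begin{itemize}
\item[(P1)] For $a\geq1$, $W_t[a]$ is the only irreducible module of charge $t$ with a singular vector of weight $(a,0,0)$. Its dimension is $8\binom{a+2}{3}$, except that $\dim W_0[2]=31$.
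\item[(P2)] $W_t[-1]\cong W_t[1]\cong E_t$, $W_t[-2]\cong W_t(0,1,0)$, and $W_t[-a]\cong W_t(0,0,a-2)$ for $a\geq3$.
\item[(P3)] Let $\mathfrak h=\mathfrak{gl}_4+\langle a_{ij}\rangle$. For $t\neq0$, every finite-dimensional $\mathfrak h$-module of charge $t$ is a direct sum of irreducible modules $E_t\otimes F(a,b,c)$. In particular it is determined by its $\slq$-character.
\end{itemize}

For a finite-dimensional $L_0$-module $U$, with $L_{>0}$ acting by zero, let $M(U)=\Ind_{L_{\geq0}}^LU=\mathcal U_-\otimes U$. It is graded by the degree in $\mathcal U_-$, and it is called a \emph{Verma module} if $U$ is irreducible. We write $M_t(a,b,c)=M(W_t(a,b,c))$ and $M_t[a]=M(W_t[a])$. The irreducible quotient of $M_t[a]$ is denoted by $I_t[a]$, and we put
\[J_t=I_t[1].\]

\begin{theorem}[{\cite[\S9]{CCK}}]\label{sing}
The degenerate Verma modules are $M(\C)$ and the $M_t[a]$, with $t\in\C$ and $a\in\Z\setminus\{0\}$. Their singular vectors of positive degree are determined up to scalars by degree and weight, and the pairs $($degree$;$ weight$)$ that occur are:
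\begin{itemize}
\item in $M(\C)$: $(1;(1,0,0))$ and $(3;(1,0,0))$;
\item in $M_t[1]$: $(1;(2,0,0))$ and $(4;(1,0,0))$; for $t=1$ also $(1;(0,0,0))$ and $(2;(1,0,0))$; for $t=3$ also $(3;(0,0,0))$;
\item in $M_t[a]$, $a\geq2$: $(1;(a+1,0,0))$;
\item in $M_t[-2]$: $(2;(2,0,0))$; for $t\neq0$ also $(1;(1,0,0))$;
\item in $M_t[-3]$: $(1;(0,0,0))$ and $(1;(0,1,0))$;
\item in $M_t[-a]$, $a\geq4$: $(1;(0,0,a-3))$.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{CCKdual}]\label{duality}
Let $U,U'$ be finite-dimensional $L_0$-modules. Identify the $\mathcal U_-$-linear duals of $M(U)$ and $M(U')$ with $M(U^*)$ and $M(U'^*)$. Then the transpose $\varphi^\vee:M(U'^*)\to M(U^*)$ of a morphism of $L$-modules $\varphi:M(U)\to M(U')$ is a morphism of $L$-modules.
\end{theorem}

Let $X\neq0$ be a subquotient of a Verma module. Its \emph{top} is its component of highest charge. The top is killed by $L_{>0}$ and contains a singular vector, and an irreducible $X$ is determined by its top. Suppose that $X$ is generated by an irreducible top, or by a vector spanning a $\mathfrak{gl}_4$-weight space. Then $X$ has a largest proper submodule, denoted by $\rad X$. If $X$ has a smallest non-zero submodule, we denote it by $\soc X$. We write
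\[X=(X_1\,|\,X_2\,|\cdots|\,X_r)\]
if the submodules of $X$ form a chain, that is, $X$ is \emph{uniserial}, with successive quotients $X_1=X/\rad X,\dots,X_r=\soc X$. Since $L$ is simple, it acts by zero on every finite-dimensional subquotient. Since $M(U)$ is free over $\C[\de]$, it has no trivial submodule.

We use the same symbol for an $\slq$-module and for its character. If $X^c$ is the component of charge $c$, we let $\ch X=\sum_cq^{-c}X^c$. Put
\[\sigma=V+V^*,\qquad D=\ch\C[\de]=\sum_{m\geq0}q^mS^mV^*,\qquad\chi_t=q^{-t}\sigma D.\]
The Koszul resolution of $\C$ over $\C[\de]$ gives
\begin{equation}\label{koszul}
D\,(1-qV^*+q^2\Lambda^2V-q^3V+q^4)=1,
\end{equation}
and consequently
\begin{equation}\label{chtriv}
\ch M(\C)=D\sum_jq^j\Lambda^jV=1+\chi_{-1}+\chi_{-3}.
\end{equation}

\section{A polynomial model for the morphisms of degree 1}
For every cyclic permutation $(i,j,k)$ of $(2,3,4)$ put $\alpha_i=-\frac12a_{jk}$. These three elements anticommute. By \eqref{standard},
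\begin{equation}\label{alpha}
\alpha_ie_1=f_i,\qquad\alpha_ie_i=-f_1,\qquad\alpha_if_j=-\tfrac t2e_k,\qquad\alpha_if_k=\tfrac t2e_j,
\end{equation}
and $\alpha_i$ kills the other basis vectors of $E_t$. For a vector $v$ we set
\[u_0=v,\qquad u_1=\alpha_4v,\qquad u_2=\alpha_3\alpha_4v,\qquad u_3=\alpha_2\alpha_3\alpha_4v.\]
We shall compare the modules generated by such vectors with
\begin{equation}\label{four}
S^nV\otimes(V\oplus V^*)=F(n+1,0,0)\oplus F(n,0,1)\oplus F(n-1,1,0)\oplus F(n-1,0,0),
\end{equation}
whose summands we number from $0$ to $3$.

\begin{lemma}\label{upper}
Let $U$ be a finite-dimensional $L_0$-module generated by a singular vector $v$ of weight $(n+1,0,0)$, $n\geq0$, such that $a_{12}v=0$. Let $U_j$ be the $\slq$-submodule generated by $u_0,\dots,u_j$, and let $U_{-1}=0$. Then $U=U_3$, and $U_j/U_{j-1}$ is either zero or the $j$-th summand of \eqref{four}.
\end{lemma}
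\begin{proof}
The subalgebra $\mathfrak{sl}_3$ corresponding to the indices $2,3,4$ kills $v$. Hence $a_{13}v=a_{14}v=0$ as well, and the PBW theorem gives $U=\mathcal U(\slq)\Lambda[\alpha]v$. The $\mathfrak{sl}_3$-module $\Lambda^j[\alpha]v$ is generated by its highest weight vector $u_j$, so $U=U_3$.

The commutator of $x_1\de_2$ with $\alpha_i$ lies in $\langle a_{12},a_{13},a_{14}\rangle$. The elements of this space kill $v$ and anticommute with the $\alpha$'s up to multiples of $C$. Thus $(x_1\de_2)u_j\in U_{j-1}$. So $u_j$ is a highest weight vector modulo $U_{j-1}$, and its weight is the highest weight of the $j$-th summand.
\end{proof}

Let $E=E_{-1}$, and write $y_i,\eta_i$ for its basis vectors $e_i,f_i$. Then $S(E)=\C[y]\otimes\Lambda[\eta]$, and $y_i\mapsto d_i$, $\eta_i\mapsto-\de_i$ is an odd isomorphism of $L_0$-modules $E\to L_{-1}$. Define
\[Q_t^n=\mathcal U(L_0)v_n\subset S^n(E)\otimes E_t,\qquad v_n=y_1^n\otimes e_1,\qquad Q_t=\bigoplus_{n\geq0}Q_t^n.\]
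The module $Q^n_t$ has charge $t-n$, and Lemma \ref{upper} applies to it.

Let $\Omega^p=\C[y]\otimes\Lambda^pV$ be the space of polynomial $p$-forms in $y$, and let $\Omega^p_\cl$ be the subspace of closed forms. We identify $e_i$ with $dy_i$, and $f_i$ with the three-form corresponding to $\de/\de y_i$. Setting all $\eta_i$ equal to zero gives a map
\[\ev:Q_t\longrightarrow\C[y]\otimes E_t=\Omega^1\oplus\Omega^3,\]
which commutes with $\slq$. For coefficients of degree $n$, the four summands of \eqref{four} are $\Omega^1_\cl$, $\Omega^3_\cl$, $\Omega^1/\Omega^1_\cl$ and $\Omega^3/\Omega^3_\cl$.

\begin{lemma}\label{evlemma}
The map $\ev$ is bijective if $t\neq-1,-3$. Its image is $\Omega^1_\cl\oplus\Omega^3$ if $t=-1$, and $\Omega^1\oplus\Omega^3_\cl$ if $t=-3$.
\end{lemma}
\begin{proof}
Take $v=v_n$. The vectors $\ev u_0=y_1^ne_1$ and $\ev u_1=y_1^nf_4$ generate the closed forms with coefficients of degree $n$. This settles $n=0$. For $n\geq1$, formulas \eqref{alpha}, used with $t=-1$ on the factor $S^n(E)$, give
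\[u_2=n(n-1)y_1^{n-2}\eta_3\eta_4e_1+ny_1^{n-1}\big(\tfrac12y_2e_1-\eta_4f_3+\eta_3f_4\big)-\tfrac t2y_1^ne_2.\]
Applying $\alpha_2$ as well, we find
\begin{align*}
\ev u_2&=\tfrac12y_1^{n-1}(ny_2e_1-ty_1e_2),\\
\ev u_3&=\tfrac12y_1^{n-1}\big(ty_1f_1+n(y_2f_2+y_3f_3+y_4f_4)\big).
\end{align*}
Therefore
\[d(\ev u_2)=-\tfrac n2(t+1)\,y_1^{n-1}dy_1\wedge dy_2,\qquad\diver(\ev u_3)=\tfrac n2(t+3)\,y_1^{n-1}.\]
This determines the image. For $t\neq-1,-3$, injectivity follows from Lemma \ref{upper} by counting dimensions.
\end{proof}

By Lemma \ref{upper} and (P1), $Q_t^n\cong W_{t-n}[n+1]$ unless $(n,t)=(1,1)$. In that case $\dim Q_1^1=32$ by Lemma \ref{evlemma}. So \emph{$Q^n_t$ is always isomorphic to \eqref{four} as an $\slq$-module}, and $Q_1^1$ has a trivial submodule with quotient $W_0[2]$. For $a\geq1$ put
\[\hW_t[a]=Q^{a-1}_{t+a-1},\qquad\hW_t[-a]=\hW_{-t}[a]^*,\qquad\hM_t[\pm a]=M(\hW_t[\pm a]).\]
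Then $\hM_t[a]=M_t[a]$ except for $t=0$, $a=\pm2$, where we have exact sequences
\begin{equation}\label{hats}
\begin{gathered}
0\to M(\C)\xrightarrow{\ \iota\ }\hM_0[2]\to M_0[2]\to0,\\
0\to M_0[-2]\to\hM_0[-2]\xrightarrow{\ \pi\ }M(\C)\to0,
\end{gathered}
\end{equation}
with $\pi=\iota^\vee$.

\begin{proposition}\label{nabla}
For $n\geq1$ the formula
\[\nabla(u\otimes w)=(-1)^{p(u)}u\sum_i\big(d_i\otimes\de_{y_i}w-\de_i\otimes\de_{\eta_i}w\big),\qquad u\in\mathcal U_-,\ w\in Q_t^n,\]
defines a morphism of $L$-modules $M(Q_t^n)\to M(Q_t^{n-1})$. It is injective on $Q_t^n$, and $\nabla^2=0$.
\end{proposition}
\begin{proof}
On $Q^n_t$ the map is the restriction of the injective $L_0$-morphism $S^n(E)\to E\otimes S^{n-1}(E)\cong L_{-1}\otimes S^{n-1}(E)$, tensored with $E_t$. It sends $v_n$ to $nd_1\otimes v_{n-1}$, so it takes values in $L_{-1}\otimes Q_t^{n-1}$. The vectors of degree one killed by $L_1$ form an $L_0$-submodule. It therefore suffices to show that $[L_1,d_1]v_{n-1}=0$.

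For even $X\in L_1$, the element $[X,d_1]=d(X(x_1))-\frac12\diver(X)d_1$ is a combination of the $b_{ij}$ and the $a_{1j}$. For odd $\omega\in L_1$, the element $[\omega,d_1]=d\omega\wedge d_1$ is a divergence-free linear vector field that kills $x_1$. All these elements kill $y_1$ and $e_1$. Finally, $\nabla^2v_n=0$ because $d_1^2=0$.
\end{proof}

We obtain a complex $\mathcal A_t$ and, by Theorem \ref{duality}, a complex $\mathcal B_t$ dual to $\mathcal A_{-t}$:
\begin{align*}
\mathcal A_t&:\quad\cdots\to\hM_{t-2}[3]\to\hM_{t-1}[2]\to M_t[1],\\
\mathcal B_t&:\quad M_t[-1]\to\hM_{t+1}[-2]\to\hM_{t+2}[-3]\to\cdots.
\end{align*}
All their arrows are denoted by $\nabla$. Let $R_t$ be the image of the last arrow of $\mathcal A_t$, and let $Z_t$ be the kernel of the first arrow of $\mathcal B_t$. Both are submodules of $M_t[1]=M_t[-1]$.

\begin{remark}\label{augment}
Let $P^a\subset S^a(E)$, $a\geq0$, be the submodule generated by $y_1^a$, and let $P=\bigoplus_aP^a$. Multiplication maps the irreducible module $Q_{-1}^{a-1}$ isomorphically onto $P^a$ for $a\geq1$. The formula of Proposition \ref{nabla} defines morphisms $M(P^a)\to M(P^{a-1})$, by the same proof. Evaluating on generators shows that for $a\geq2$ they are non-zero multiples of the arrows of $\mathcal A_{-1}$. For $a=1$ we obtain a morphism
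\[\varepsilon:M_{-1}[1]\to M(\C)\]
with image $\rad M(\C)$. Thus $\varepsilon$ extends $\mathcal A_{-1}$ by one term, and $\varepsilon^\vee:M(\C)\to M_1[-1]$ extends $\mathcal B_1$ by one term.
\end{remark}

\section{Homology of the complexes $\mathcal A_t$ and $\mathcal B_t$}
The homology modules will be recognized from their characters.

\begin{lemma}\label{small}
Let $X$ be a subquotient of a Verma module.
\begin{itemize}
\item[(a)] If $\ch X=\chi_t$, then $X\cong J_t$.
\item[(b)] If $\ch X=1+\chi_{-1}$, then $X$ has two composition factors, $\C$ and $J_{-1}$, and $\ch J_{-1}=\chi_{-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (b) put $t=-1$. Choose $m_0$ so large that $t-m\neq0$ for all $m\geq m_0$. For these $m$ the $L_0$-module $X^{t-m}$ has character $\sigma S^mV^*$, so it is irreducible by (P3). Let $X'$ be the submodule generated by $X^{t-m_0}$, and let $X''$ be the largest submodule of $X'$ that meets $X^{t-m_0}$ trivially. Then $I=X'/X''$ is irreducible and non-trivial, hence infinite-dimensional. Since $I$ is generated over $\mathcal U_-$ by its top, $I^{t-m}\neq0$ for all $m\geq m_0$. Thus $X''$ and $X/X'$ are finite-dimensional, and $L$ acts on them by zero.

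It follows that the component $X^t$, which has character $\sigma$, survives in $I$. It is the top of $I$, because in case (b) the trivial $L_0$-module $X^0$ cannot be the top of a non-trivial irreducible module of character $1+\chi_{-1}$, as we now check. Such a module would be the irreducible quotient of $M(\C)$, which is $\C$. The highest weight vector of $V\subset X^t$ is singular, since $S^2V\otimes V$ contains neither $V$ nor $V^*$. So $I\cong J_t$.

The character $\sigma S^mV^*$ has a trivial constituent only for $m=1$. Hence $\ch I=\chi_t$ if $t\neq1$. For $t=1$ the same equality holds because $J_1$ is the continuous dual of the simple Lie superalgebra $L$. Both statements follow.
\end{proof}

Write $\nabla=\nabla_0+\nabla_1$, where $\nabla_0=\sum_id_i\otimes\de_{y_i}$ and $\nabla_1$ is linear in the $\de_i$. If $X$ is a graded module over $\C[\de_{y_1},\dots,\de_{y_4}]$, let $H^j(X)$ be the cohomology of $(\Lambda[d]\otimes X,\nabla_0)$ in exterior degree $j$. By the Poincar\'e lemma, $H^0(\Omega^p)=\Lambda^pV$ and $H^j(\Omega^p)=0$ for $j>0$. Consider the exact sequences
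\[0\to\Omega_\cl^p\to\Omega^p\to\Omega_\cl^{p+1}\to0.\]
The second map kills constant forms. So descending induction on $p$ gives
\begin{equation}\label{closed}
H^j(\Omega_\cl^p)\cong\Lambda^{p+j}V\qquad(1\leq p\leq4),
\end{equation}
and all these classes are represented by forms with constant coefficients.

\begin{lemma}\label{spencer}
The following hold.
\begin{itemize}
\item[(a)] If $t\neq-1,-3$, then $H^0(Q_t)=Q^0_t=E_t$ and $H^j(Q_t)=0$ for $j>0$.
\item[(b)] $H^0(Q_{-3})=E_{-3}\oplus\C k_1$, where $k_1=\sum_i\eta_i\otimes e_i\in Q_{-3}^1$. Moreover $H^1(Q_{-3})=\C$, represented in $\Lambda^1[d]\otimes Q_{-3}^0$, and $H^j(Q_{-3})=0$ for $j>1$.
\item[(c)] $H^0(P)=\C\oplus\Lambda^1[\eta]\oplus\Lambda^2[\eta]$. Moreover $H^1(P)=V^*$ and $H^2(P)=\C$, both represented in $\Lambda[d]\otimes P^2$, and $H^j(P)=0$ for $j>2$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $\ev$ commutes with the $\de_{y_i}$, so (a) follows from Lemma \ref{evlemma}.

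(b) The kernel $K$ of $\ev$ has components $K^n\cong F(n-1,0,0)$, $n\geq1$. The line $K^1$ is the space of $\slq$-invariants in $\langle\eta_i\rangle\otimes E_{-3}$, so it is spanned by $k_1$. Let $\kappa_n\neq0$ be the projection of $\alpha_2\alpha_3\alpha_4v_n$ to $K^n$ along the summand $F(n,0,1)$.

None of the vectors $\alpha_iy_j$, $\alpha_i\eta_j$ involves $y_1$, so $\de_{y_1}$ commutes with the $\alpha_i$. Also, $\de_{y_1}$ maps $F(n,0,1)\subset Q^n_{-3}$ into $F(n-1,0,1)\subset Q^{n-1}_{-3}$, because $V^*\otimes F(n,0,1)$ contains no other summand of $Q^{n-1}_{-3}$. Hence $\de_{y_1}\kappa_n=n\kappa_{n-1}\neq0$ for $n\geq2$.

An equivariant map $S^{m}V\to V\otimes S^{m-1}V$ is unique up to a scalar. Therefore $K\cong\C[y]$, with the grading shifted by one, and its cohomology is $\C k_1$. The cohomology of $Q_{-3}/K=\Omega^1\oplus\Omega^3_\cl$ is given by \eqref{closed} and lies in degree $n=0$. The connecting homomorphism lowers $n$, so it vanishes.

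(c) By Lemma \ref{evlemma} and Remark \ref{augment}, the odd part of $P$ is isomorphic to $\Omega^3$. It contributes $\Lambda^1[\eta]$. The even part of $P^a$ is $F(a,0,0)\oplus F(a-2,1,0)$. Each of these two modules occurs once in the even part
\[S^aV\oplus(S^{a-2}V\otimes\Lambda^2[\eta])\oplus(S^{a-4}V\otimes\Lambda^4[\eta])\]
of $S^a(E)$. After identifying $\Lambda^2[\eta]$ with $\Lambda^2V$, the even part of $P$ is therefore $\C[y]\oplus\Omega^2_\cl$. Now apply \eqref{closed}.
\end{proof}

\begin{theorem}\label{homology}
For all $t\in\C$ we have $\ch J_t=\chi_t$, and
\[M(\C)=(\C\,|\,J_{-1}\,|\,J_{-3}).\]
Put $N=M(\C)/\soc M(\C)=(\C\,|\,J_{-1})$.
\begin{itemize}
\item[(a)] The complex $\mathcal A_t$ is exact at every term with $a\geq2$, except that $\mathcal A_{-1}$ has homology $J_{-3}$ at $M_{-2}[2]$. Moreover $M_t[1]/R_t\cong J_t$ for $t\neq-1$, and $R_{-1}=\ker\varepsilon$.
\item[(b)] The complex $\mathcal B_t$ is exact at every term with $a\leq-2$, except that $\mathcal B_1$ has homology $N$ at $M_2[-2]$, and $\mathcal B_3$ has homology $\C$ at $M_4[-2]$. Moreover $Z_t\cong J_{t-4}$ for $t\neq1,3$, $Z_3\cong N$, and $\varepsilon^\vee$ is an isomorphism of $M(\C)$ onto $Z_1$.
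\end{itemize}
\end{theorem}
\begin{proof}
Filter $\mathcal A_t$ by the degree in $\de_1,\dots,\de_4$. For a fixed charge, the filtration of each term is finite, so the spectral sequence converges. Its first page is $\C[\de]\otimes H^\bullet(Q_t)$, with differential induced by $\nabla_1$. This differential preserves $j$. The differential on the $r$-th page raises the $\de$-degree by $r$ and changes the position in the complex by one.

Taking the coefficient of $d_1d_2d_3d_4$ identifies $\mathcal U_-$-linear duals with $\C[\de]$-linear duals. Hence the first page for $\mathcal B_{-t}$ is the $\C[\de]$-dual of the first page for $\mathcal A_t$, with exterior degree $j$ replaced by $4-j$. We distinguish three cases.

\emph{The case $t\neq-1,-3$.} By Lemma \ref{spencer}(a), both first pages are concentrated in one term of the complex. So the complexes are exact at the other terms, and
\[\ch M_t[1]/R_t=\chi_t,\qquad\ch Z_{-t}=q^4\chi_{-t}=\chi_{-t-4}.\]

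\emph{The case $t=-3$.} The first page has $\C[\de]\otimes(E_{-3}\oplus\C)$ at $M_{-3}[1]$ and $\C[\de]k_1$ at $M_{-4}[2]$. The differential sends $k_1$ to $-\sum\de_i\otimes e_i$, so it is injective. The two free summands of rank one are both generated in charge $-4$. Thus $\mathcal A_{-3}$ is exact for $a\geq2$, and $\ch M_{-3}[1]/R_{-3}=\chi_{-3}$.

The dual differential has a one-dimensional cokernel, at $M_4[-2]$. It has charge $0$ and $\de$-degree $0$, so no later differential reaches it. Hence $\mathcal B_3$ has homology $\C$ at $M_4[-2]$ and is exact afterwards. Taking Euler characteristics gives $\ch Z_3=1+\chi_{-1}$.

\emph{The case $t=-1$.} We use the extended complex of Remark \ref{augment}. By Lemma \ref{spencer}(c), the row $j=0$ of the first page is the end of the Koszul resolution,
\[\C[\de]\otimes\Lambda^2[\eta]\to\C[\de]\otimes\Lambda^1[\eta]\to\C[\de].\]
The rows $j=1,2$ are concentrated at $M_{-2}[2]$. So the second page vanishes at $M_{-1}[1]$, and the spectral sequence degenerates there. Hence $R_{-1}=\ker\varepsilon$, and the complex is exact for $a\geq3$. By \eqref{koszul}, the homology at $M_{-2}[2]$ has character
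\[D(q^2\Lambda^2V-qV^*+1)-1+D(q^3V^*+q^4)=\chi_{-3}.\]

In the dual complex the row $j=4$ is $\C[\de]\to\C[\de]\otimes V\to\C[\de]\otimes\Lambda^2V$, which is exact at the first two places. Thus $\varepsilon^\vee$ is injective with image $Z_1$, and the only homology is a module $Y$ at $M_2[-2]$. Its character is
\[D(q^2\Lambda^2V-q^3V+q^4)+D(qV+1)=1+\chi_{-1}.\]
The top vector of $Y$ comes from the row $j=2$ and generates a free $\C[\de]$-module on the last page. So it is not killed by the $\de_i$.

Lemma \ref{small} now identifies all the modules of character $\chi_s$ found above with $J_s$, and it shows that $\ch J_t=\chi_t$ for every $t$. Each of $Y$ and $Z_3$ has composition factors $\C$ and $J_{-1}$, and its top vector does not span a submodule. So each is generated by its top vector and is a quotient of $M(\C)$. By \eqref{chtriv} and Lemma \ref{small}, the kernel of the quotient map is isomorphic to $J_{-3}$. The module $\rad M(\C)$ is generated by its irreducible top $L_{-1}$, so it has a largest proper submodule. Hence $M(\C)=(\C\,|\,J_{-1}\,|\,J_{-3})$ and $Y\cong Z_3\cong N$.
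\end{proof}

\section{Submodules of Verma modules}
From now on we use Theorem \ref{sing}. Every non-zero proper submodule of a Verma module contains a singular vector of positive degree. In particular, if there is only one such vector up to scalars, it generates the smallest non-zero submodule.

\begin{proposition}\label{Rt}
For every $t$ we have $Z_t=\rad R_t$ and $R_t/Z_t\cong I_{t-1}[2]$. Moreover, $\nabla R_t$ is the smallest non-zero submodule of $M_{t+1}[-2]$.
\end{proposition}
\begin{proof}
By Theorem \ref{homology}, $Z_t$ and $M_t[1]/R_t$ have no common composition factor, so $Z_t\subset R_t$. The module $R_t$ is generated by the singular vector $w=d_1\otimes e_1$, which spans a weight space. Hence $\rad R_t$ exists and $R_t/\rad R_t\cong I_{t-1}[2]$. This module is not a composition factor of $Z_t$, so $\nabla w\neq0$. It is not a composition factor of $M(\C)$ either, so $\pi\nabla R_{-1}=0$. Thus $\nabla R_t\subset M_{t+1}[-2]$ for every $t$.

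The vector $\nabla w$ is the singular vector of degree $2$ in $M_{t+1}[-2]$. The only other singular vector of positive degree exists for $t\neq-1$. It is $\nabla e_1$, and it generates $\nabla M_t[1]\supset\nabla R_t$. So every non-zero submodule contains $\nabla R_t$. In particular $\nabla R_t\cong R_t/Z_t$ is irreducible.
\end{proof}

\begin{proposition}\label{one}
The module $M_t[1]$ is uniserial for every $t$.
\end{proposition}
\begin{proof}
By Theorem \ref{homology} and Proposition \ref{Rt}, $R_t$ is uniserial. If $t\neq-1$, then $R_t=\rad M_t[1]$ and we are done.

Let $t=-1$ and $X=\rad M_{-1}[1]$, so that $X/R_{-1}\cong J_{-3}$. We must show that $R_{-1}$ contains every proper submodule $X'$ of $X$. If it does not, then $X'+R_{-1}=X$ and $X'\cap R_{-1}\subset Z_{-1}$. Hence $\nabla X'\cong J_{-3}$, and there is a non-zero morphism $M_{-3}[1]\to\hM_0[-2]$. Its transpose $\hM_0[2]\to M_3[1]$ sends the generator of $\hW_0[2]$ to a singular vector of degree $3$ and weight $(2,0,0)$. This contradicts Theorem \ref{sing}.
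\end{proof}

The three modules that are not uniserial require the following lemma.

\begin{lemma}\label{split}
Let $X$ be a subquotient of a Verma module. An exact sequence $0\to J\to X\to Y\to0$ splits if $(J,Y)$ is one of the pairs $(J_{-3},J_{-5})$, $(J_3,\C)$, $(J_1,N)$.
\end{lemma}
\begin{proof}
It suffices to lift the top of $Y$ to an $L_0$-submodule $U$ of $X$ with $L_1U=0$. Indeed, $U$ then generates a submodule that maps onto $Y$ and does not contain the top of $J$. Since $J$ is irreducible, this submodule is a complement. We use the decomposition
\[\sigma S^mV^*=F(0,0,m+1)+F(1,0,m)+F(0,1,m-1)+F(0,0,m-1).\]

Let $(J,Y)=(J_{-3},J_{-5})$. Choose an $\slq$-highest weight vector $v\in X^{-5}$ of weight $(1,0,0)$. The character of $X^{-5}$ is $\sigma+\sigma S^2V^*$, which contains neither $F(3,0,0)$ nor $F(1,1,0)$. Hence $b_{ij}v=0$ and $a_{12}v=0$. By Lemma \ref{upper}, $U=\mathcal U(L_0)v$ has dimension at most $8$, so it lifts the top of $J_{-5}$. By (P3), as $\mathfrak h$-modules,
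\[L_1\otimes U\cong E_{-4}\otimes\big(S^2V\otimes(V\oplus V^*)\big),\qquad X^{-4}\cong E_{-4}\otimes V^*.\]
These have no common constituent, so $L_1U=0$.

In the other two cases choose an $\slq$-invariant vector $v\in X^0$ that lifts the top of $Y$. Then $L_0v\subset J^0$ and $L_1v\subset J^1$.

If $J=J_3$, then $J^0$ has character $\sigma S^3V^*$, which contains neither $S^2V$ nor $\Lambda^2V$. Also $J^1$ has character $\sigma S^2V^*$, which has no constituent in common with $L_1$. So $L_0v=L_1v=0$.

If $J=J_1$, then $J^0=L_0^*$. This module does not contain $S^2V$, so $b_{ij}v=0$. It contains $\Lambda^2V$ once. The invariant functional $C^*\in L_0^*$ satisfies $a_{12}C^*\neq0$, because $[a_{12},a_{34}]=2C$. After subtracting a multiple of $C^*$ from $v$, we may therefore assume that $L_0v=0$. Then $x\mapsto xv$ is an $L_0$-morphism from the irreducible module $L_1$, of dimension $80$, to $J^1$, of dimension $8$. So it is zero.
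\end{proof}

We can now state the classification. The \emph{heart} of a degenerate Verma module $M$ is $\rad M/\soc M$.

\begin{theorem}\label{main}
Every degenerate Verma module $M$ over $E(4,4)$ has a largest proper submodule and a smallest non-zero submodule. Its heart and its socle are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
$M$&heart&socle\\
\hline
$M(\C)$&$J_{-1}$&$J_{-3}$\\
\hline
$M_t[1]$, $t\neq-1,1,3$&$I_{t-1}[2]$&$J_{t-4}$\\
$M_{-1}[1]$&$(J_{-3}\,|\,I_{-2}[2])$&$J_{-5}$\\
$M_1[1]$&$(I_0[2]\,|\,\C\,|\,J_{-1})$&$J_{-3}$\\
$M_3[1]$&$(I_2[2]\,|\,\C)$&$J_{-1}$\\
\hline
$M_t[2]$, $t\neq-2,0,2$&$J_{t-3}$&$I_{t-1}[3]$\\
$M_{-2}[2]$&$J_{-3}\oplus J_{-5}$&$I_{-3}[3]$\\
$M_0[2]$&$0$&$I_{-1}[3]$\\
$M_2[2]$&$N$&$I_1[3]$\\
\hline
$M_t[-2]$, $t\neq0,2,4$&$J_{t-1}$&$I_{t-2}[2]$\\
$M_0[-2]$&$0$&$I_{-2}[2]$\\
$M_2[-2]$&$J_1\oplus N$&$I_0[2]$\\
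$M_4[-2]$&$J_3\oplus\C$&$I_2[2]$\\
\hline
$M_1[-3]$&$\C$&$I_0[-2]$\\
$M_t[a]$, $|a|\geq3$, $(t,a)\neq(1,-3)$&$0$&$I_{t-1}[a+1]$\\
\hline
\end{tabular}
\end{center}
Here $N=(\C\,|\,J_{-1})$. In particular, every Verma module is multiplicity free and has length at most $5$. All of them are uniserial except $M_{-2}[2]$, $M_4[-2]$ and $M_2[-2]$, which have respectively $6$, $6$ and $8$ submodules.
\end{theorem}
\begin{proof}
The rows for $M(\C)$ and $M_t[1]$ follow from Theorem \ref{homology} and Propositions \ref{Rt} and \ref{one}. For the other rows we first make an observation about \eqref{hats}. The morphism $\nabla\iota:M(\C)\to M_1[1]$ is non-zero by Proposition \ref{nabla}. By Theorem \ref{sing} it is a multiple of $\varepsilon^\vee$. So $\nabla\iota$ is an isomorphism onto $Z_1$, and its transpose $\pi\nabla$ is a non-zero multiple of $\varepsilon$.

\emph{The modules $M_t[a]$, $a\geq2$.} There is a single singular vector of positive degree. Hence the image of $M_{t-1}[a+1]$ in $M_t[a]$ is the socle, and it is isomorphic to $I_{t-1}[a+1]$.

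If $a=2$ and $t\neq0,-2$, then $M_t[2]/\soc\cong R_{t+1}$ by Theorem \ref{homology}(a). So the heart is $Z_{t+1}$. For $t=-2$ the heart contains $\ker\nabla/\soc\cong J_{-3}$, with quotient $Z_{-1}\cong J_{-5}$, and Lemma \ref{split} applies.

For $t=0$, the submodule $\nabla M_{-1}[3]=\ker\nabla$ of $\hM_0[2]$ meets $\iota M(\C)$ trivially. So it maps isomorphically onto $\soc M_0[2]$, and $M_0[2]/\soc\cong R_1/Z_1$ is irreducible.

We have now shown that the image of every arrow $M_t[a]\to\hM_{t+1}[a-1]$ with $a\geq3$ is irreducible. By exactness, $M_t[a]$ has length two for $a\geq3$.

\emph{The modules $M_t[a]$, $a\leq-3$.} For $a\leq-4$ there is again a single singular vector of positive degree, so $\soc M_t[a]=\nabla M_{t-1}[a+1]$. By exactness, $\rad M_t[a]=\nabla\hM_{t-1}[a+1]$ for all $a\leq-3$. This settles $a\leq-4$.

By Theorem \ref{homology}(b), $\nabla$ is injective on the top of $\hM_{t-1}[-2]$. All singular vectors of positive degree in $M_t[-3]$ have degree one. So every non-zero submodule of $\nabla M_{t-1}[-2]$ meets its irreducible top, and $\nabla M_{t-1}[-2]\cong I_{t-1}[-2]$. This settles $M_t[-3]$ for $t\neq1$. For $t=1$, exactness at $\hM_0[-2]$ gives
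\[\rad M_1[-3]\,/\,\nabla M_0[-2]\cong M(\C)/\pi\nabla M_{-1}[-1]=\C.\]
Since $M_1[-3]$ has no trivial submodule, it is uniserial with the stated factors.

\emph{The modules $M_t[-2]$.} The socle is $\nabla R_{t-1}$ by Proposition \ref{Rt}. By the previous paragraph, $\rad M_t[-2]=M_t[-2]\cap\ker\nabla$. For $t=0$ this is
\[M_0[-2]\cap\nabla M_{-1}[-1]=\nabla(\ker\varepsilon)=\nabla R_{-1},\]
so the heart is zero. For $t\neq0$ the heart contains
\[\nabla M_{t-1}[1]/\nabla R_{t-1}\cong J_{t-1}.\]
The quotient is the homology of $\mathcal B_{t-1}$ at $M_t[-2]$. It is $N$ for $t=2$, $\C$ for $t=4$, and zero otherwise. Lemma \ref{split} completes the table.

Finally, in each decomposable heart the two summands have no common composition factor. So every submodule of the heart is a direct sum of submodules of the summands. This gives the stated numbers.
\end{proof}

\begin{corollary}\label{subsing}
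The maximal submodule of a degenerate Verma module is generated by singular vectors if and only if the module is not one of
\[M_t[2]\ (t\neq0),\qquad M_{-1}[1],\qquad M_2[-2],\qquad M_4[-2].\]
\end{corollary}
\begin{proof}
In the listed modules, the singular vectors of positive degree generate the image of the incoming arrow $\nabla$ of $\mathcal A_s$ or $\mathcal B_s$. For $M_{-1}[1]$ this uses $Z_{-1}\subset R_{-1}$. By the proof of Theorem \ref{main}, that image is smaller than the radical.

In the remaining modules, except $M_1[-3]$, the radical is $R_t$ or has an irreducible top that generates it. So it is generated by a singular vector. In $M_1[-3]$, the singular vector of weight $(0,0,0)$ is not in the socle, because $W_0[-2]$ has no $\slq$-invariants. Hence it generates the radical.
\end{proof}

\section{Characters of irreducible modules}
Put $p_1=1$ and $p_2=V+q\Lambda^2V+q^2V^*$. For $a\geq3$ and $b\geq2$ put
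\begin{align*}
p_a&=F(a-1,0,0)+qF(a-2,1,0)+q^2F(a-2,0,1)+q^3F(a-2,0,0),\\
p_{-b}&=F(0,0,b-1)+qF(1,0,b-1)+q^2F(0,1,b-1)+q^3F(0,0,b).
\end{align*}

\begin{theorem}\label{characters}
For $t\in\C$ and $a\in\Z\setminus\{0,-1\}$ we have $\ch I_t[a]=\chi_t\,p_a$, with the following four exceptions:
\begin{align*}
\ch I_{-2}[2]&=\chi_{-2}\,p_2-\chi_{-3},&\ch I_0[2]&=\chi_0\,p_2-\chi_{-1}-1,\\
\ch I_2[2]&=\chi_2\,p_2-1,&\ch I_0[-2]&=\chi_0\,p_{-2}-1.
\end{align*}
\end{theorem}
\begin{proof}
Let $\lambda=\sum_jq^j\Lambda^jV$. For $a\geq1$ we have
\[\ch\hM_t[a]=\chi_t\lambda\,S^{a-1}V,\qquad\ch\hM_t[-a]=\chi_t\lambda\,S^{a-1}V^*.\]
By \eqref{hats} and \eqref{chtriv}, $\ch M_0[\pm2]=\ch\hM_0[\pm2]-1-\chi_{-1}-\chi_{-3}$. Pieri's rule gives
\[\lambda=1+qp_2+q^4,\qquad\lambda V=p_2+q^3+qp_3,\qquad\lambda V^*=p_{-2}+q+q^2p_2,\]
and, for $a\geq3$,
\[\lambda S^{a-1}V=p_a+qp_{a+1},\qquad\lambda S^{a-1}V^*=p_{-a}+qp_{-a+1}.\]
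We know that $\ch J_t=\chi_t$, and $q\chi_t=\chi_{t-1}$. In Theorem \ref{main}, the rows for $M_t[1]$ now determine $\ch I_{t-1}[2]$. The rows for $M_t[2]$ and $M_t[-2]$ then determine $\ch I_{t-1}[3]$ and $\ch I_t[-2]$. The last two rows give the other characters by induction on $|a|$.
\end{proof}

Every other irreducible quotient of a Verma module is either trivial or the Verma module itself. So all characters are now known. Taking dimensions, we obtain the ranks over $\C[\de]$.

\begin{corollary}
The module $J_t$ has rank $8$. The module $I_t[2]$ has rank $104$ if $t\in\{0,-2\}$, and rank $112$ otherwise. For $a\geq3$, both $I_t[a]$ and $I_t[1-a]$ have rank
\[\tfrac83(2a+1)(2a^2+2a-3).\]
\end{corollary}

\section{Cohomology of the exceptional de Rham complexes}
The exceptional de Rham complexes are drawn in two diagrams in \cite[\S10]{CCK}, where $M_t[a]$ is the vertex with coordinates $(a,t)$. We list the sequences of arrows in these diagrams, marking degrees greater than one. The first diagram consists of
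\begin{align*}
\mathcal D_t&:\ \cdots\to M_{t-3}[3]\to M_{t-2}[2]\xrightarrow{2}M_t[-2]\to M_{t+1}[-3]\to\cdots,\\
\mathcal D'&:\ \cdots\to M_{-2}[2]\to M_{-1}[1]\xrightarrow{2}M_1[-1]\to M_2[-2]\to\cdots,
\end{align*}
and the second of
\begin{align*}
\mathcal E_t&:\ \cdots\to M_{t-5}[2]\to M_{t-4}[1]\xrightarrow{4}M_t[-1]\to M_{t+1}[-2]\to\cdots,\\
\mathcal E'&:\ \cdots\to M_{-4}[2]\to M_{-3}[1]\xrightarrow{3}M(\C)\xrightarrow{3}M_3[-1]\to M_4[-2]\to\cdots.
\end{align*}
Here $t\in\C$. There is no non-zero morphism $M_0[2]\to M_1[1]$ or $M_{-1}[-1]\to M_0[-2]$, and we take these two arrows of $\mathcal E_5$ and $\mathcal E_{-1}$ to be zero. All the other arrows are non-zero.

\begin{theorem}\label{cohomology}
The complex $\mathcal E_t$ is exact for $t\notin\{-1,1,3,5\}$. The following table lists all the non-zero cohomology of the other complexes.
\begin{center}
\renewcommand{\arraystretch}{1.25}
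\begin{tabular}{|l|l|}
\hline
$\mathcal D_t$, $t\neq0,2,4$&$J_{t-5}$ at $M_{t-2}[2]$;\quad$J_{t-1}$ at $M_t[-2]$\\
$\mathcal D_0$&$J_{-3}\oplus J_{-5}$ at $M_{-2}[2]$;\quad$\C$ at $M_1[-3]$\\
$\mathcal D_2$&$J_1\oplus N$ at $M_2[-2]$\\
$\mathcal D_4$&$N$ at $M_2[2]$;\quad$J_3\oplus\C$ at $M_4[-2]$\\
$\mathcal D'$&$J_{-3}$ at $M_{-2}[2]$;\quad$\C$ at $M_1[-1]$;\quad$N$ at $M_2[-2]$\\
\hline
$\mathcal E_{-1}$&$M_{-1}[-1]/\soc$ at $M_{-1}[-1]$;\quad$I_{-2}[2]$ at $M_0[-2]$;\\
&$\C$ at $M_1[-3]$\\
$\mathcal E_1$&$N$ at $M_1[-1]$ and at $M_2[-2]$\\
$\mathcal E_3$&$J_{-3}$ at $M_{-2}[2]$ and at $M_{-1}[1]$;\\
&$\C$ at $M_3[-1]$ and at $M_4[-2]$\\
$\mathcal E_5$&$I_0[2]$ at $M_0[2]$;\quad$\rad M_1[1]$ at $M_1[1]$\\
$\mathcal E'$&$\C$ at $M_4[-2]$\\
\hline
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
Verma modules are multiplicity free. So a non-zero morphism $M\to M'$ between two of them is unique up to a scalar. Its image is the smallest submodule of $M'$ having $M/\rad M$ as a composition factor. Theorem \ref{main} therefore determines all images and kernels, as follows.
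\begin{itemize}
\item The arrows of $\mathcal D_t$, the arrows of degree $4$, and the arrow $M_{-3}[1]\to M(\C)$ have the radical of the source as kernel and the socle of the target as image.
\item The non-zero arrows of degree one with source or target $M_s[\pm1]$ are multiples of $\nabla$, and are described by Theorem \ref{homology}.
\item The arrow $M(\C)\to M_3[-1]$ has kernel $\soc M(\C)$ and image $Z_3$.
\item The arrow $M_{-1}[1]\to M_1[-1]$ is a multiple of $\varepsilon^\vee\varepsilon$. It has kernel $R_{-1}$ and image $\rad Z_1$.
\end{itemize}
It follows that the cohomology of $\mathcal D_t$ at each term is the heart of that term. This gives the first four rows. The same holds for all the complexes at the terms with $|a|\geq3$.

In $\mathcal E_t$, $t\neq-1,5$, the cohomology at $M_{t-4}[1]$ is $\rad M_{t-4}[1]/R_{t-4}$, and at $M_t[-1]$ it is $Z_t/\soc M_t[1]$. At the other terms it is the homology of $\mathcal A_{t-4}$ or of $\mathcal B_t$. Theorem \ref{homology} now gives the result for these $t$. For $t=-1$ and $t=5$ the same description holds away from the zero arrow and from $M_1[-3]$. At the source of the zero arrow the cohomology is the quotient by the socle, and at its target it is the radical.

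The complex $\mathcal D'$ is exact at $M_{-1}[1]$, and has cohomology $Z_1/\rad Z_1=\C$ at $M_1[-1]$. The complex $\mathcal E'$ is exact at $M_{-3}[1]$, $M(\C)$ and $M_3[-1]$. At their other terms these two complexes agree with $\mathcal A_{-1}$, $\mathcal B_1$ and with $\mathcal A_{-3}$, $\mathcal B_3$ respectively.
\end{proof}

\begin{remark}
The failure of exactness of $\mathcal E_{-1}$ and $\mathcal E_5$ comes only from requiring the inducing modules to be irreducible. By Theorem \ref{homology}, both complexes become exact when $M_0[\pm2]$ is replaced by $\hM_0[\pm2]$ and the adjacent arrows by $\nabla$. Indeed, $R_1=\rad M_1[1]$ and $Z_{-1}=\soc M_{-1}[1]$.
\end{remark}

\end{document}
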